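# Aging in amorphous solids: A sharp bound linking first passage and persistence times

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much must the persistence time distribution $p(\tau)$ of a glass age, given the aging of its first passage time distribution $p_1(\Delta t)$? We treat this question analytically, allowing arbitrary correlations between relaxation events and an arbitrary initial state. Let $I$ be the integral of $p_1$ along a slowly rising curve in the plane of age and $\Delta t$. If aging only slows the dynamics, then $I\le 1+\ln K$, where $K$ is the growth factor of the truncated mean persistence time. This bound holds at finite age and is optimal for every $K$. A value $I>1$ cannot be produced by synchronization, by a diverging mean waiting time, or by any mixture of populations with age-independent $p$. We also extend the Dynkin–Lamperti theorem to arbitrary growing time scales: for a single age-independent $p$, the only possible asymptotic collapse of $p_1$ is the full aging of the trap model.

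## Introduction

A glass relaxes more slowly the longer it has been left after the quench. Its relaxation time often grows with the age $t$ as $t^\mu$ with $0<\mu<1$, a behavior known as sub-aging [1]. For a single particle, the slowing down is described by two distributions. The persistence time $\tau$, with distribution $p$, separates consecutive relaxation events. The first passage time $\Delta t$, with distribution $p_1$, runs from a chosen age to the next event. In a stationary state, they are related by [2]

$$p_1(\Delta t)=\frac1{\overline\tau}\int_{\Delta t}^\infty p(\tau)\,d\tau . \tag{1}$$

Whether $p$ itself ages has been debated. Simulations have reported an age-independent $p$ in aging glasses [3,4], and continuous time random walk (CTRW) models reproduce the decay of the jump rate [5]. Siboni, Raabe and Varnik [6] refined the event detection and assigned each interval the age at which it starts. They found that $p$ does age in a Lennard-Jones glass, and they traced the aging of $p_1$ in the CTRW to the initial synchronization of the walkers. Boettcher, Robe and Sibani [7] later gave numerical evidence against a renewal description.

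The available exact results concern more restricted settings. For independent, identically distributed intervals, the Dynkin–Lamperti theorem determines the limits of $\Delta t/t$ [8,9], and Kevei [10] has recently proved an associated converse for the renewal function. These theorems take the time scale to be $t$ from the outset. The annealed trap model has $\mu=1$ asymptotically [11], although long transients with $\mu<1$ occur [3]. Repeated visits to quenched traps produce true sub-aging [12]. Kurchan's model-independent argument excludes $\mu>1$ but allows $\mu<1$ [13]. None of these results says how much aging of $p$ is required by a given aging of $p_1$.

This letter provides such a relation, eq. (8), and shows that it is optimal. It turns the numerical finding of [6] into a quantitative criterion that uses first passage data alone. For a sub-aging system, it forces a power-law growth of the mean persistence time, eq. (13). We then determine what remains possible when $p$ does not age, both transiently and asymptotically.

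## Statistics of the relaxation events

Let $0\le t_0<t_1<\dots$ be the infinite sequence of event times of a randomly chosen particle, with a finite expected number of events in any bounded interval. Any detection algorithm may be used, provided that it assigns one such sequence to each trajectory. We set

$$\tau_n=t_{n+1}-t_n,\qquad \Delta_t=\min\{t_n:t_n>t\}-t .$$

Thus $\Delta_t$ is the first passage time at age $t$. The intervals $[t_n,t_{n+1})$ and $[0,t_0)$ are called gaps. No independence or Markov property is assumed.

Let $\Lambda(ds)$ be the expected number of events in $ds$. The probability $S_s(x)$ that an interval starting at age $s$ lasts at least $x$ is defined by

$$\mathbb E\sum_n f(t_n)\,\mathbf 1\{\tau_n\ge x\}=\int f(s)\,S_s(x)\,\Lambda(ds)$$

for all $f\ge0$. This is the event-specific age of [6], or, in probabilistic terms, a nonstationary Palm distribution [14]. The mean of $\min(\tau,L)$ at age $s$ is

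$$m_s(L)=\int_0^L S_s(x)\,dx .$$

We call $p$ *age-independent* if $S_s$ can be chosen independent of $s$. We call the aging *monotone* if $S_s(x)$ can be chosen nondecreasing in $s$ for every $x$.

A histogram pooled over all particles can drift merely because different populations lose their activity at different rates. To cover this possibility, we allow a time-independent class label with an arbitrary distribution, such as the species or a frozen environment. Then $S_s$ and $\Lambda$ are defined within each class, the assumptions apply class by class, and $\langle\cdots\rangle$ denotes the average over classes.

Two elementary relations hold in each class. Decomposing according to the last event in $[0,t]$ gives, for $x>0$,

$$P(\Delta_t\ge x)=P(t_0\ge t+x)+\int_{[0,t]}S_s(t+x-s)\,\Lambda(ds). \tag{2}$$

Moreover, the intervals $[t_n,t_n+\min(\tau_n,L))$ with $u\le t_n\le v$ are disjoint and lie in $[u,v+L]$. Hence

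$$\int_{[u,v]}m_s(L)\,\Lambda(ds)\le v-u+L . \tag{3}$$

This use of the truncated mean is familiar from Erickson's bounds on the renewal function [15].

## Results

### The observable

Choose a positive, nondecreasing, concave and continuously differentiable test curve $\phi(t)$ on a range of ages $[T_1,T_2]$. It need not be the actual relaxation time. Write $\phi_i=\phi(T_i)$ and

$$\kappa(t)=\frac{\phi'(t)}{1+\phi'(t)},\qquad \kappa_1=\kappa(T_1).$$

Within a gap, $\Delta_t$ decreases with slope $-1$, so it meets the curve at most once. We define

$$I[\phi]=\mathbb E\sum_{t\in[T_1,T_2]:\ \Delta_t=\phi(t)}\kappa(t). \tag{4}$$

A crossing during $dt$ means that the next event lies in an interval of length $(1+\phi')\,dt$ at $t+\phi(t)$. When events occur at a well-defined rate, it follows, as in Rice's formula, that

$$I[\phi]=\int_{T_1}^{T_2}p_1\big(\phi(t);t\big)\,\phi'(t)\,dt, \tag{5}$$

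where $p_1(\cdot\,;t)$ is the density of $\Delta_t$.

There is also a version for histograms, which needs no density. In each gap, $c=\Delta_t/\phi(t)$ obeys $|dc|=(1+c\phi')\,dt/\phi$. Multiplying $|dc|/c$ by the crossing weight $c\phi'/(1+c\phi')$ of the curve $c\phi$ gives $d\ln\phi$. Therefore, for $0<a<b$,

$$\int_a^b I[c\phi]\,\frac{dc}{c}=\int_{T_1}^{T_2}P\big(a\phi(t)<\Delta_t\le b\phi(t)\big)\,d\ln\phi(t). \tag{6}$$

If $p_1$ does not age, normalization gives $I\le1$. If the peak of the distribution of $\ln\Delta t$ travels along the curve, $I$ grows in proportion to $\ln(\phi_2/\phi_1)$.

### First passage time and persistence time

Our main result is the following. *Suppose that the aging is monotone on $[T_1,T_2]$ and that $\kappa_1\phi_2\le\phi_1$. Then*

$$I\le 1-\frac{\phi_1}{\phi_2}+2\kappa_1+\langle\ln K\rangle,\qquad K=\frac{m_{T_2}(\phi_2)}{m_{T_1}(\phi_2)} . \tag{7}$$

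*In particular, if $2\kappa_1\phi_2\le\phi_1$, then*

$$I\le 1+\langle\ln K\rangle . \tag{8}$$

For a single class, this reads $K\ge e^{I-1}$. Both means are truncated at the same time $\phi_2$, so $K=1$ for every age-independent $p$, even if $\overline\tau=\infty$. For $\phi\propto t^\mu$, the condition for eq. (8) holds whenever $2\mu\phi_2\le T_1$.

*Proof.* Since $I$ is linear in the law of the trajectory, it suffices to treat one class. Put $L=\phi_2$, $m_s=m_s(L)$, $m_-=m_{T_1}$ and $m_+=m_{T_2}$.

By concavity, $\kappa$ is nonincreasing, so the gap containing $T_1$ contributes at most $\kappa_1$ to eq. (4). A gap starting at $s\in(T_1,T_2]$ contains a crossing only if its length is at least $\phi(s)$. That crossing has weight at most $\kappa(s)$. Thus

$$I\le\kappa_1+\int_{(T_1,T_2]}\kappa(s)\,S_s(\phi(s))\,\Lambda(ds).$$

Synchronization may concentrate $\Lambda$ at exactly those ages where the integrand is large. To control this, we introduce the clock

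$$M(s)=\int_{(T_1,s]}m_u\,\Lambda(du)$$

and its inverse $\sigma(y)=\inf\{s:M(s)\ge y\}$ for $0<y<M(T_2)$. The function $\sigma$ is nondecreasing and maps the measure $dy$ to $m_s\Lambda(ds)$. By eq. (3),

$$y\le M(\sigma(y))\le\sigma(y)-T_1+L .$$

We compare the test curve with a delayed copy of itself,

$$x(y)=\begin{cases}\phi_1-\kappa_1(L-y), & 0\le y\le L,\\ \phi(T_1+y-L), & L<y\le L+T_2-T_1 .\end{cases}$$

It is nondecreasing, starts at $x_0=\phi_1-\kappa_1L\ge0$ and never exceeds $L$. Because $\sigma(y)\ge\max(T_1,T_1+y-L)$, we have $x(y)\le\phi(\sigma(y))$. By concavity, also $x'(y)\ge\kappa(\sigma(y))$. Consequently,

$$I\le\kappa_1+\int_0^{M(T_2)}\frac{S_{\sigma(y)}(x(y))\,x'(y)}{m_{\sigma(y)}}\,dy . \tag{9}$$

The numerator is the derivative of

$$A(y)=\int_0^{x_0}S_{T_1}(v)\,dv+\int_0^yS_{\sigma(z)}(x(z))\,x'(z)\,dz .$$

We now use monotone aging. Every survival function appearing in $A(y)$ is bounded by $S_{\sigma(y)}$, so

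$$A(y)\le\int_0^{x(y)}S_{\sigma(y)}(v)\,dv\le m_{\sigma(y)}\le m_+ .$$

Also $m_{\sigma(y)}\ge m_-$, so the denominator in eq. (9) is at least $\max(m_-,A(y))$. Finally, $A(0)\ge m_-x_0/L$ because $S_{T_1}$ is nonincreasing. Hence

$$I\le\kappa_1+\int_{m_-x_0/L}^{m_+}\frac{dA}{\max(m_-,A)}=\kappa_1+1-\frac{x_0}{L}+\ln K .$$

Inserting $x_0$ gives eq. (7). ∎

A weaker bound holds without monotonicity, which was not used up to eq. (9). Let $S^*(x)=\sup_sS_s(x)$ and $K^*=\int_0^LS^*(x)\,dx/\inf_sm_s$, with $s\in[T_1,T_2]$. Since $S^*$ is nonincreasing, the integral in eq. (9) is at most $(1-x_0/L)K^*$. For $2\kappa_1\phi_2\le\phi_1$ we have $x_0/L\ge\kappa_1$. As $K^*\ge1$, *arbitrary* aging therefore obeys

$$I\le\langle K^*\rangle . \tag{10}$$

*Optimality.* Fix $\phi_1<\phi_2$ and $1\le K\le\phi_2/\phi_1$. Let $\phi$ be linear on $[T_1,T_2]$ and constant on either side, and generate events by $\tau_n=\max(\phi_2/K,\phi(t_n))$. The aging is monotone, with growth factor $K$, and every gap inside the window contains a crossing. As $T_2-T_1\to\infty$, we have $\kappa_1\to0$ and eq. (4) becomes a Riemann sum:

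$$I\to\int_{\phi_1}^{\phi_2}\frac{dx}{\max(\phi_2/K,x)}=1-K\frac{\phi_1}{\phi_2}+\ln K .$$

For $K=1$, this saturates eq. (7) at every ratio $\phi_2/\phi_1$. For any $K$, it saturates eq. (8) as $\phi_2/\phi_1\to\infty$.

*An example with $I>1$.* Consider Poisson events with rate $1/\phi(t)$, where $\phi$ is increasing and concave at all ages. The probability of no event in $(t,t+\phi(t))$ is at least $1/e$. The rate at the end of this interval is at least $(1-\kappa(t))/\phi(t)$. Equation (5) gives

$$I\ge\frac{1-\kappa_1}{e}\ln\frac{\phi_2}{\phi_1}. \tag{11}$$

For $\phi_2=20\phi_1$ and $\kappa_1\le1/40$, this exceeds $1.07$. A twentyfold slowing down of $p_1$ thus suffices here to exclude every model with age-independent $p$.

### Sub-aging

Let $\phi=ct^\mu$ with $0<\mu<1$. A window $[T_1,T]$ of any length can be divided into blocks on which eq. (7) applies. Set $u_0=T_1$ and $\phi(u_{j+1})=\phi(u_j)/\kappa(u_j)$, and cut the last block at $T$. Block $j$ contributes at most $1+\kappa(u_j)+\langle\ln K_j\rangle$, where $K_j$ is its growth factor.

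Since $\kappa(u_j)\le\kappa_1<1$, the $u_j$ grow at least geometrically, and $\sum_j\kappa(u_j)$ converges. Furthermore, $\kappa\le\phi'$ implies $u_{j+1}^\mu\ge u_j/(c\mu)$. The quantity $\ln u_j-\ln(c\mu)/(1-\mu)$ exceeds $1$ after a bounded number of steps and then grows by a factor of at least $1/\mu$ per step. There are therefore at most $\ln\ln T/\ln(1/\mu)+O(1)$ blocks, and monotone aging gives

$$I[ct^\mu]\le\frac{\ln\ln T}{\ln(1/\mu)}+\sum_j\langle\ln K_j\rangle+O(1). \tag{12}$$

For $c\in[a,b]$, the last term is bounded by a constant that depends only on $a,b,\mu$ and $T_1$.

Now suppose that a fixed fraction of the first passage times sub-ages. That is, for some $\gamma>0$ and all $t\ge T_1$,

$$P(at^\mu<\Delta_t\le bt^\mu)\ge\gamma\ln(b/a).$$

Here $\gamma$ is a lower bound on the height of one bin in the histogram of $\ln\Delta t$. By eq. (6), $I[ct^\mu]\ge\gamma\mu\ln(T/T_1)$ for some $c\in[a,b]$. The sum in eq. (12) must supply this growth. It is bounded by a telescoping sum, because $K_j\le m_{u_{j+1}}(\phi(u_{j+1}))/m_{u_j}(\phi(u_j))$. We obtain

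$$\Big\langle\ln\frac{m_T(bT^\mu)}{m_{T_1}(aT_1^\mu)}\Big\rangle\ge\gamma\mu\ln T-\frac{\ln\ln T}{\ln(1/\mu)}-O(1). \tag{13}$$

Up to a logarithmic factor, the truncated mean persistence time grows at least as $T^{\gamma\mu}$.

Such strong aging can still be hard to see in a histogram of $\tau$. The reason follows from a standard rate conservation argument [16], which does not need monotonicity. Let $H(u)$ be the length of $(x,x']\cap[0,u]$. Following $H(\Delta_t)$ along a trajectory gives

$$\int_T^{T+W}\mathbf 1\{x<\Delta_t\le x'\}\,dt=\sum_{T<t_n\le T+W}H(\tau_n)+H(\Delta_T)-H(\Delta_{T+W}).$$

Let $\nu$ be the mean event rate in this window and $\bar S$ the survival function of all intervals starting in it. Taking expectations,

$$\Big|\frac1W\int_T^{T+W}P(x<\Delta_t\le x')\,dt-\nu\int_x^{x'}\bar S(v)\,dv\Big|\le\frac{x'-x}{W}.$$

Assume that $\Delta_t/t^\mu$ converges in distribution to $Y$, and let $T\to\infty$ with $T^\mu\ll W\ll T$. The integrals of the nonincreasing functions $y\mapsto\nu T^\mu\bar S(yT^\mu)$ then converge to the increments of the distribution function of $Y$. That function is therefore concave on $(0,\infty)$, with a density $g$. Derivatives of convergent concave functions converge, so at each continuity point of $g$,

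$$\nu T^\mu\,\bar S(yT^\mu)\to g(y). \tag{14}$$

The tail of $p$ thus ages with the same exponent $\mu$ as $p_1$. If $g$ is unbounded at the origin, $\bar S\le1$ forces $\nu T^\mu\to\infty$, and hence $\bar S(yT^\mu)\to0$. The intervals that carry the aging of $p_1$ are then a vanishing fraction of all intervals. This offers an explanation for the weak signal in $p$ discussed in [3,6].

## Aging in the continuous time random walk

From now on, $p$ is age-independent in each class, and we write $S$ and $m$ without an age index. This includes every CTRW with a fixed waiting time distribution and any initial delay, as well as mixtures and correlated versions of such walks.

### Transient sub-aging

With all $K_j=1$, eqs. (6) and (12) give

$$\int_{T_1}^TP(at^\mu<\Delta_t\le bt^\mu)\,\frac{dt}{t}\le\frac{\ln(b/a)}{\mu}\Big[\frac{\ln\ln T}{\ln(1/\mu)}+O(1)\Big], \tag{15}$$

uniformly over all such models. For true sub-aging, the left side grows as $\ln T$. Equation (15) therefore limits the sub-aging transients that any choice of $p$ and of the initial state can produce.

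*The double logarithm in eq. (12), including its coefficient, is attained by an ordinary CTRW.* To see this, let $\phi=ct^\mu$ and define lengths $L_j$ and ages $v_j$ by

$$\phi(v_j)=L_j,\qquad L_{j+1}=(j+1)^2v_j ,$$

with $L_1$ so large that $v_j\ge L_j$ for all $j$. Take $t_0=0$ and independent intervals with $P(\tau=L_j)=\pi_j\propto j!/L_j$. Then $\pi_{j+1}/\pi_j\le1/(j+1)$ and $v_j\pi_{j+1}=\pi_jL_j/(j+1)$, so that

$$m(v_j)=\sum_{i\le j}\pi_iL_i+v_j\sum_{i>j}\pi_i\sim\pi_jL_j .$$

For $s\le v_j$, the intervals $[t_n,t_n+\min(\tau_n,v_j))$ with $t_n\le s$ cover $[0,s)$. Hence $\Lambda([0,s])\ge s/m(v_j)$.

A gap of length $L_j$ starting at $s\le v_j$ crosses the curve at the age $t(s)$ that solves $t+\phi(t)=s+L_j$. For large $j$, this age lies in $[T_1,v_j]$. The weight of the crossing equals $d\phi(t(s))/ds$, which is nonincreasing in $s$. Its integral over $0\le s\le v_j$ is at least $L_j-\phi(L_j)$. For $v_j\le T$, these gaps therefore contribute to $I$ at least

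$$\pi_j\,\frac{L_j-\phi(L_j)}{m(v_j)}\to1\qquad(j\to\infty).$$

The recursion gives $\ln v_j=O(\mu^{-j})$, so at least $\ln\ln T/\ln(1/\mu)-O(1)$ levels have $v_j\le T$. Together with eq. (12), this proves $I\sim\ln\ln T/\ln(1/\mu)$.

### Asymptotic scaling

We finally determine which collapses of $p_1$ are possible at large age. *Let $\phi$ be any positive nondecreasing function tending to infinity, with no smoothness or concavity assumed. Suppose that $\Delta_t/\phi(t)$ converges in distribution to a finite variable $Y$ with $P(Y>0)>0$. Then:*

*(A) For any mixture of classes, $\phi(t)/t$ is bounded away from $0$ and $\infty$ at large $t$.*

*(B) For a single class, $\phi(t)/t$ converges, and $S(x)=x^{-\alpha}\ell(x)$ with $0<\alpha<1$ and $\ell$ slowly varying. The limit law of $\Delta_t/t$ has density*

$$\frac{\sin\pi\alpha}{\pi}\,\frac{1}{y^{\alpha}(1+y)},\qquad y>0. \tag{16}$$

We use two published results. First, a positive measurable function whose ratios $S(\rho x)/S(x)$ have positive finite limits for a set of $\rho$ of positive measure is a power times a slowly varying function ([8], Theorem 1.4.1). Second, for an ordinary renewal process with the tail stated in (B), $\Delta_t/t$ has the limit law (16) ([8], Theorem 8.6.3).

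*Proof of (A).* We sample the process at the random age $T\xi$, where $\xi$ is an independent exponential variable of mean one. In each class, define

$$F_T(x)=\int_0^\infty e^{-v/T}S(v+x)\,dv,\qquad q_T(x)=\frac{F_T(x)}{F_T(0)} .$$

Equation (2) becomes

$$P(\Delta_{T\xi}\ge x)=P(t_0\ge T\xi+x)+c_TF_T(x),\qquad c_T=\frac1T\int e^{-s/T}\Lambda(ds).$$

Letting $x\downarrow0$ gives $c_TF_T(0)=P(t_0\le T\xi)$. Hence $P(\Delta_{T\xi}\ge x)$ differs from $q_T(x)$ by at most $P(t_0>T\xi)$. For the whole ensemble, uniformly in $x$,

$$P(\Delta_{T\xi}\ge x)=\langle q_T(x)\rangle+o(1). \tag{17}$$

Now $F_T(0)$ is nondecreasing in $T$, while $F_T(x)/T=\int_0^\infty e^{-v}S(Tv+x)\,dv$ is nonincreasing. Dropping the exponential also shows that $F_s(x)-F_s(x')\le\int_x^{x'}S(v)\,dv$ for $x<x'$. Thus, for $k\ge1$ and $s\ge T$,

$$q_{kT}(x)\le k\,q_T(x),\qquad q_s(x)-q_s(x')\le\frac{\int_x^{x'}S(v)\,dv}{F_T(0)} . \tag{18}$$

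We first show that $\phi$ cannot rise abruptly. Choose $a>0$ with $P(Y>a)>0$. Apply the first inequality in (18) with $T=t/k$, and separate the cases $\xi>k$ and $\xi\le k$. For any $b>a$, this gives

$$\limsup_{t\to\infty}P\big(\Delta_{t\xi}\ge b\phi(t)\big)\le k\big[e^{-k}+P(Y\ge b)\big].$$

Choose $k$, and then $b$, so that the right side is below $e^{-2}P(Y>a)$. If $a\phi(2t)\ge b\phi(t)$ held along a sequence $t\to\infty$, the event $\xi\ge2$ alone would contribute at least $e^{-2}P(Y>a)$ to the left side. Hence there is $D>1$ with

$$\phi(2t)\le D\phi(t)\quad\text{for all large }t. \tag{19}$$

Using eq. (19) on the event $1\le\xi\le2$, we can now fix new constants $0<a<b$ and $w>0$ with the following property. For large $t$, each of $\Delta_t$ and $\Delta_{t\xi}$ lies in $[a\phi(t),b\phi(t))$ with probability at least $w$.

Fix an integer $n>1/w$ and put $R=Db/a$. By repeated doubling of the age and eq. (19), for every large $z$ there are ages $s_1<\dots<s_n$ with

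$$zR^j\le\phi(s_j)\le DzR^j .$$

These ages diverge with $z$. The intervals $J_j=[a\phi(s_j),b\phi(s_j))$ are disjoint and ordered from left to right.

Suppose that $\phi(T)/T\to0$ along a sequence, and take $z=\phi(T)$. All $s_j$ exceed $T$, and all $J_j$ lie in $[0,X]$ with $X=bDR^n\phi(T)=o(T)$. Equations (17) and (18) give

$$nw\le\sum_jP(\Delta_{s_j\xi}\in J_j)\le\Big\langle\frac{\int_0^XS(v)\,dv}{F_T(0)}\Big\rangle+o(1)\le e^{X/T}+o(1).$$

This contradicts $nw>1$.

Suppose instead that $\phi(T)/T\to\infty$ along a sequence. Here we argue in the spirit of [13]. Take $z=\phi(T)/R^{n+1}$. All $s_j$ are below $T$, and eventually all $J_j$ lie above $T$. If $\Delta_{s_j}\in J_j$, the first event after $T$ lies in $s_j+J_j$. These $n$ sets are disjoint, so $nw\le1$, again a contradiction. ∎

*Proof of (B).* We begin by showing that $\phi(t+)/\phi(t-)\to1$. The process $\Delta_t$ is right-continuous, and its left limit $\Delta_{t-}$ equals either $\Delta_t$ or $0$. Taking one-sided limits in the hypothesis shows that both $\Delta_t/\phi(t+)$ and $\Delta_{t-}/\phi(t-)$ converge in distribution to $Y$. If $\phi(t+)/\phi(t-)\to\beta\in[1,D]$ along a sequence, the law of $Y$ is therefore bounded, as a measure on $(0,\infty)$, by that of $\beta Y$. The two measures have the same finite positive mass, so they coincide. This forces $\beta=1$.

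It follows that $t(z)=\inf\{t:\phi(t)\ge z\}$ satisfies $\phi(t(z))\sim z$. By (A), $z/C\le t(z)\le Cz$ for some $C$ and all large $z$. With $V(t)=\Lambda([0,t])$, eq. (2) implies

$$V(t)S(x+t)\le P(\Delta_t\ge x)\le V(t)S(x)+P(t_0>t).$$

Writing $G(y)=P(Y\ge y)$, we obtain for $y>C$

$$G(y+C)\le\liminf_{z\to\infty}V(t(z))S(yz)\le\limsup_{z\to\infty}V(t(z))S(yz)\le G(y-C). \tag{20}$$

Next we show that $S$ decays slowly. By (A), there is $\varepsilon\in(0,1)$ with $V(t)S(\varepsilon t)\ge w/2$ for large $t$. Equation (3) gives $V(t)m(t)\le2t$. Hence $xS(x)\ge\eta\,m(x)$ for large $x$, where $\eta=\varepsilon w/4$. A standard integration, also used in [10], gives $m(\rho x)\ge\rho^\eta m(x)$ for $\rho\ge1$. Since $m(x)\ge xS(x)$,

$$S(\rho x)\ge\eta\,\frac{m(\rho x)}{\rho x}\ge\eta\,\rho^{\eta-1}S(x). \tag{21}$$

For every fixed $y$, the product $V(t(z))S(yz)$ is therefore bounded away from zero. By eq. (20), $G$ is positive everywhere.

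Let $r_+(\rho)$ and $r_-(\rho)$ be the upper and lower limits of $S(\rho x)/S(x)$ as $x\to\infty$. For $\rho>1$ and large $y$, two applications of eq. (20) yield

$$r_+(\rho)\le\frac{G(\rho y-C)}{G(y+C)}\le r_-\Big(\frac{\rho y-2C}{y+2C}\Big). \tag{22}$$

Letting $y\to\infty$ shows that $r_+=r_-$ at every continuity point $\rho>1$ of the monotone function $r_-$. By eq. (21), the common value is positive. The first quoted result now gives $S(x)=x^{-\alpha}\ell(x)$, and eq. (21) gives $\alpha\le1-\eta$. Letting $\rho\to\infty$ at fixed $y$ in the first inequality of (22) gives $r_+(\rho)\to0$, so $\alpha>0$.

Finally, the identity $c_TF_T(0)=P(t_0\le T\xi)$ fixes the Laplace transform of $\Lambda$. By eq. (2), the law of $\Delta_t$ thus depends only on $S$ and on the law of $t_0$, and it equals that of a delayed renewal process. Conditioning on the delay and applying the second quoted result gives eq. (16). If $c$ is any subsequential limit of $\phi(t)/t$, then $cY$ has this law. This determines $c$ uniquely, so $\phi(t)/t$ converges. ∎

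## Conclusion

The aging of the first passage time sets a lower bound on the aging of the persistence time. For monotone aging, the bound $I\le1+\langle\ln K\rangle$ is optimal, and sub-aging forces a power-law growth of the mean persistence time. Without monotonicity, $I>1$ still proves that $p$ ages within some class, however the particles are divided into classes. Conversely, an age-independent $p$ can imitate sub-aging only within the limit set by eq. (15). For a single class, every asymptotic collapse on a diverging, nondecreasing time scale other than eq. (16) implies that $p$ ages.

The criterion is one-sided, since $I\le1$ does not show that $p$ is age-independent. In the form (8), it also requires a slowly rising test curve, which for a power law means first passage times no longer than about the initial age. We have not evaluated it on simulation data. Through eq. (6), this requires only first passage histograms at a sequence of ages, which are not affected by the choice of reference point that complicates the measurement of $p$ [6].
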